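\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\sg}{sg}

\title{Recognizing potentially bipartite sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graphic sequence is \emph{potentially bipartite} if one of its realizations is a bipartite graph. The Gale-Ryser Theorem tests this when the terms have already been assigned to the two sides. The question without such an assignment goes back to a 1981 survey of S.~B.~Rao, and neither a polynomial algorithm nor a hardness result has been known for it.

We show that, under the Exponential Time Hypothesis, the problem is neither solvable in polynomial time nor NP-hard. We first prove that the hypothesis excludes running time $n^{o(\log n/\log\log n)}$ on $n$-term sequences. The proof uses a stability argument reminiscent of work of Erbes, Ferrara, Martin and Wenger on the potential function. We then give, unconditionally, an algorithm with running time $2^{n^{o(1)}}$.
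\end{abstract}

\maketitle

\section{Introduction}

A list $\pi=(d_1,\ldots,d_n)$ of nonnegative integers is \emph{graphic} when some simple graph has these numbers as its degrees, and any such graph is a \emph{realization} of $\pi$. Whether a realization exists can be decided quickly by the criteria of Erd\H{o}s and Gallai \cite{EG}. It is often much harder to decide whether a realization with a given property exists. When one does, $\pi$ is said to have the property \emph{potentially}.

This paper concerns one of the simplest properties, that of being bipartite. Rao \cite{Rao} listed the characterization of potentially bipartite sequences as an open problem. Its algorithmic form is known as the \emph{bipartite degree realization problem} \cite{BBPR1}.

\begin{problem}\label{prob:rao}
Can one decide in polynomial time whether a sequence $\pi$ is potentially bipartite? If not, is the question NP-complete?
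\end{problem}

We prove that, under a standard complexity hypothesis, both answers are negative. Section~\ref{sec:background} reviews earlier work and a related stability argument. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:tech} collects lemmas, and Section~\ref{sec:proofs} contains the main proofs. Section~\ref{sec:sizes} treats the variant in which the sizes of the sides are given.

A sequence is presented as the list of its $n$ terms. We assume that these lie between $1$ and $n-1$, since zeros can be discarded and larger terms cannot be realized. In a multiset, equal terms are regarded as distinct objects. We write $\sigma(X)$ for the sum of a multiset $X$ and $x^+$ for $\max\{x,0\}$. Logarithms have base $2$.

\section{Background}\label{sec:background}

When the sides are prescribed, the answer is classical.

\begin{thm}[Gale \cite{Gale}, Ryser \cite{Ryser}]\label{GR}
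Let $A$ and $B$ be multisets of nonnegative integers with $\sigma(A)=\sigma(B)$. The following are equivalent.
\begin{enumerate}[(i)]
\item Some bipartite graph has degrees $A$ on one side and $B$ on the other.
\item $\sigma(I)\le |I|(|B|-|J|)+\sigma(J)$ for all $I\subseteq A$ and $J\subseteq B$.
\item For each $k$, any $k$ or fewer terms of $A$ have sum at most $\sum_{b\in B}\min\{b,k\}$.
\end{enumerate}
\end{thm}

Thus the question in Problem~\ref{prob:rao} belongs to NP, and its difficulty lies in choosing the partition. Bar-Noy, B\"ohnlein, Peleg and Rawitz \cite{BBPR1,BBPR2} solved several special cases, including sequences with small maximum term and certain sequences that split evenly into their high and low terms. Wang \cite{Wang} gave a fast test that may err on some potentially bipartite inputs. Mikl\'os \cite{Miklos} studied sequences with all terms between $c_1n$ and $c_2n$. He obtained a polynomial algorithm for one range of the constants, and showed that NP-completeness of the general problem would carry over to another range. As far as we know, no lower bound and no subexponential algorithm has been proved for the general problem.

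Our lower bound rests on the \emph{Exponential Time Hypothesis} (ETH), which asserts that for some $c>0$, 3-SAT on $N$ variables cannot be solved in time $2^{cN}$.

\begin{thm}[Impagliazzo, Paturi and Zane \cite{IPZ}]\label{IPZ}
If ETH holds, then 3-SAT for formulas with $M$ clauses cannot be solved in time $2^{o(M)}$.
\end{thm}

One step has a parallel in another problem on realizations. Building on \cite{FLMW}, Erbes, Ferrara, Martin and Wenger \cite{EFMW} proved a stability theorem for sequences that have large sum but no realization containing a given graph. They alternately remove a nearly dominating vertex and lay off the small terms, and so show that the sequence must be close to an extremal one. We use a similar alternation to control a partition. A group of nearly dominating terms on one side forces most of a group of small terms onto that side, these force most of the next group of large terms, and so on. As usual in the stability method, a second argument then turns the approximate structure into an exact one.

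\section{Main Results}\label{sec:main}

An even division of the degree sum does not suffice for a bipartite realization. The graphic sequence $(3,3,3,1,1,1)$ divides evenly only as $\{3,3\}$ and $\{3,1,1,1\}$, which violates Theorem~\ref{GR}. Nor need a successful partition be unique. The sequence $(4,4,3,3,2,2,1,1)$ can be realized with both sides equal to $\{4,3,2,1\}$, and also with sides $\{4,4,1,1\}$ and $\{3,3,2,2\}$. One passes from the first partition to the second by exchanging a pair of large terms and a pair of small terms with the same difference.

Such exchanges govern the problem. Our first theorem is proved by ruling out the unwanted ones arithmetically.

\begin{thm}\label{thm:lower}
Given a 3-CNF formula with $M$ clauses, one can construct in time $2^{O(\sqrt{M\log M})}$ a sequence that is potentially bipartite if and only if the formula is satisfiable. Consequently, if ETH holds, then potentially bipartite $n$-term sequences cannot be recognized in time $n^{o(\log n/\log\log n)}$.
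\end{thm}

The second theorem is proved by showing that a sufficiently complicated partition always admits a useful exchange.

\begin{thm}\label{thm:upper}
Potentially bipartite $n$-term sequences can be recognized in time $\exp\big(2^{O((\log n)^{2/3})}\big)$, which is $2^{n^{o(1)}}$.
\end{thm}

A polynomial reduction from 3-SAT, followed by the algorithm of Theorem~\ref{thm:upper}, would solve 3-SAT in time $2^{M^{o(1)}}$. We therefore have the following answer to Problem~\ref{prob:rao}.

\begin{cor}
If ETH holds, then recognizing potentially bipartite sequences is neither in \textup{P} nor \textup{NP}-hard.
\end{cor}

An unconditional proof of either conclusion would imply $\mathrm{P}\ne\mathrm{NP}$.

\section{Technical lemmas}\label{sec:tech}

The first three lemmas are needed for Theorem~\ref{thm:lower}. Call multisets $X$ and $Y$ of nonnegative integers \emph{compatible} if $\sigma(I)+\sigma(J)\ge|I||J|$ for all $I\subseteq X$ and $J\subseteq Y$. Write $F_X(y)=\sum_{v\in X}(y-v)^+$.

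\begin{lem}\label{lem:compat}
Let $G(x,y)=xy-F_X(y)-F_Y(x)$.
\begin{enumerate}[(i)]
\item Suppose that $X$ and $Y$ are compatible. If $I=\{v\in X:v\le y\}$ and $J=\{v\in Y:v\le x\}$, then $G(x,y)\ge(|I|-x)(|J|-y)$.
\item If for each integer $x\in[0,|X|]$ there is a real $y$ with $G(x,y)\ge0$, then $X$ and $Y$ are compatible.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), substitute $\sigma(I)=|I|y-F_X(y)$ and $\sigma(J)=|J|x-F_Y(x)$ in the definition. For (ii), take arbitrary $I$ and $J$ and put $x=|I|$. Then $\sigma(I)\ge xy-F_X(y)$ and $\sigma(J)\ge x|J|-F_Y(x)$, and we add these inequalities.
\end{proof}

In the next definition, $V_0$ should be thought of as the complemented degrees of nearly dominating vertices, and $V_1$ as the small degrees.

\begin{defn}
An \emph{instance} is a disjoint union $V=V_0\cup V_1$ of multisets together with a \emph{base partition} $(A_0,B_0)$ of $V$, subject to the following. The terms of $V_1$ are positive and even. The terms of $V_0$ are positive and odd, except for four zeros, of which three are in $A_0$. The \emph{signature} of $X\subseteq V$ is
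\[\sg(X)=\big(|X\cap V_0|,\ |X\cap V_1|,\ \sigma(X\cap V_1)-\sigma(X\cap V_0)\big).\]
A partition $(A,B)$ of $V$ is \emph{feasible} if $A\cap V_p$ is compatible with $B\cap V_{1-p}$ for $p=0,1$. It is \emph{admissible} if it is feasible and $\sg(B)=\sg(B_0)$.
\end{defn}

By parity, each side of an admissible partition contains an odd number of the zeros.

\begin{lem}\label{lem:pad}
Given an instance, one can construct, in time polynomial in $|V|$ and $\max V$, a sequence $\pi$ that is potentially bipartite if and only if $V$ has an admissible partition. The two sides of any bipartite realization of $\pi$ have equal size.
\end{lem}

\begin{proof}
Let $Y=10|V|(\max V+1)$, $Q=Y^3$ and $N=Y^4+Y^2+Y+1$. Choose $f\equiv Y\pmod Q$ with $|f-N/2|\le Q$. The sequence $\pi$ has $2N$ terms: the degree $N-v$ for each $v\in V_0$, the degree $v$ for each $v\in V_1$, and $2N-|V|$ \emph{fillers}.

Use the fillers to complete $A_0$ and $B_0$ to two sides of $N$ terms each. If all fillers equal $f$, then the sums of the sides differ by an even number that is at most $|V|N$. Correct this by changing fillers of the second side by multiples of $Q$, each by at most $N/20$, and then changing one of them, the \emph{anchor}, by an even number that is at most $Q$. Now all fillers are even and lie in $[2N/5,3N/5]$. The only odd terms are the four equal to $N$, so the common sum $e$ of the sides is odd.

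For sides of size $N$ and sum $e$, Theorem~\ref{GR}(ii) states that
\[\gamma(I,J):=\sum_{d\in I}(N-d)+\sum_{d\in J}d-|I||J|\ge0\]
whenever $I$ is part of the first side and $J$ is part of the second. Expanding shows that $\gamma(I,J)=\gamma(\overline J,\overline I)$, where complements are taken within the sides.

Suppose that $\pi$ has a bipartite realization. As $e$ is odd, each side has a vertex of degree $N$, so both sides have size $N$. Hence the induced partition $(A,B)$ of $V$ is feasible. Let $B$ be on the side of the anchor. The sum of $d-f$ over this side is $e-Nf$, just as for the base partition. Modulo $Q$, the fillers other than the anchor contribute nothing to this sum, and a set with signature $(a,b,c)$ contributes $(Y^2+1)a-Yb+c$. By the choice of $Y$, this residue determines $(a,b,c)$. Thus $\sg(B)=\sg(B_0)$.

Conversely, complete an admissible partition with the fillers placed as in the base partition. The sides have size $N$ and sum $e$. Let $(I,J)$ minimize $\gamma$. Then $N-d\le|J|$ on $I$ and $N-d\ge|J|$ on $\overline I$, while $d\le|I|$ on $J$ and $d\ge|I|$ on $\overline J$.

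If $|J|<2N/5$, then $I$ comes from $V_0$. Hence $|I|\le|V|$ and $J$ comes from $V_1$, so $\gamma(I,J)\ge0$ by feasibility. If $|J|>3N/5$, then in the same way $\overline I$ comes from $V_1$ and $\overline J$ from $V_0$, so $\gamma(\overline J,\overline I)\ge0$. In the remaining case, both $J$ and $\overline J$ contain fillers, so $|I|$ also lies in $[2N/5,3N/5]$. Then
\[\gamma(I,J)\ge\tfrac{2N}5(|I|+|J|-|V|)-|I||J|\ge\tfrac3{25}N^2-\tfrac25N|V|>0.\qedhere\]
\end{proof}

Next we pack many short equations into a few long ones, in the manner of the usual reduction to Subset Sum.

\begin{lem}\label{lem:pack}
Given a 3-CNF formula with $M$ clauses, one can construct in polynomial time equations $\sum_{j=1}^m w_{ij}x_j=t_i$, for $1\le i\le R$, that have a $0/1$ solution if and only if the formula is satisfiable. Here $m=O(M)$, each $w_{ij}$ is a power of two in $[1,2^E]$, and $0\le t_i\le m2^E$. Both $E$ and $R\log m$ are $O(\sqrt{M\log M})$. Finally, $R\ge3$, and equations $1$ and $R$ both read $\sum_jx_j=m/2$.
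\end{lem}

\begin{proof}
We may assume that each clause has three literals, allowing repeats. Give each occurrence of a variable two unknowns $x,\bar x$ with $x+\bar x=1$, and join consecutive occurrences of the same variable by $x+\bar x'=1$. Give each clause two more such pairs $s,\bar s$ and $s',\bar s'$, and require its three literals together with $s$ and $s'$ to sum to $3$. Every solution has $\sum x_j=m/2$.

Each equation has the form $\sum_{j\in e}x_j=b$ with $b\le|e|\le5$, and each unknown is in at most three equations. By greedy coloring, the equations can be divided into $O(M/L)$ groups, where $L=\lceil\sqrt{M\log M}\,\rceil$, so that each group has at most $L$ equations and their supports $e_1,e_2,\ldots$ are disjoint. Replace a group by the single equation that gives weight $8^s$ to the unknowns in $e_s$ and weight $1$ to the others, with right side $m/2+\sum_s(8^s-1)b_s$. When $\sum x_j=m/2$, this reads
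\[\sum_s(8^s-1)\Big(\sum_{j\in e_s}x_j-b_s\Big)=0.\]
Each bracket has absolute value at most $5$, so the last nonzero term would exceed all earlier terms together. Hence every bracket vanishes. Take $E=3L$, and add $\sum x_j=m/2$ as the first and last equation.
\end{proof}

The remaining two lemmas are needed for Theorem~\ref{thm:upper}. The first is well known, and we include its short proof.

\begin{lem}[see Lambert \cite{Lambert}]\label{lem:lambert}
Given a list of $p$ integers from $[1,q]$ and a list of $q$ integers from $[1,p]$, some nonempty sublist of the first has the same sum as some sublist of the second.
\end{lem}

\begin{proof}
Start with the total $0$. Add an unused number from the first list when the total is at most $0$, and otherwise subtract an unused number from the second. The totals stay in $(-p,q]$, which has $p$ nonpositive and $q$ positive integers. So a total repeats before an unavailable number is needed. Take the numbers used between its two occurrences.
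\end{proof}

Let $\sigma(\pi)=2e$. A \emph{split} of $\pi$ is a partition $(A,B)$ with $\sigma(A)=\sigma(B)=e$. Write $S_X(v)=\sum_{x\in X}\min\{x,v\}$, and for integers $k,l\in[0,n]$ define
\[g(k,l)=S_A(l)+S_B(k)-e-kl.\]
The largest sum of $k$ or fewer terms of $A$ is $\min_l(kl+e-S_A(l))$. By Theorem~\ref{GR}(iii), a split is therefore realizable if and only if it has a \emph{witness}, that is, a function $\ell$ from $\{0,\ldots,n\}$ to itself with $g(k,\ell(k))\ge0$ for all $k$. The \emph{witness graph} has vertices $0,\ldots,n$, \emph{line edges} $\{v,v+1\}$, and \emph{chords} $\{v,\ell(v)\}$.

\begin{lem}\label{lem:dp}
There is an algorithm which, given $\pi$ and $p$, runs in time $n^{O(p)}$ and accepts only potentially bipartite sequences. It accepts whenever some split has a witness whose graph has pathwidth less than $p$.
\end{lem}

\begin{proof}
We seek a label $(\alpha_v,s_v,\ell_v)$ for each $v$, standing for the number of terms of $A$ that exceed $v$, the value $S_A(v)$, and $\ell(v)$. The labels describe a split and a witness exactly when $s_0=\alpha_n=0$, $s_n=e$, and the following hold.
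\begin{itemize}
\item For $v<n$, we have $s_{v+1}=s_v+\alpha_v$, and $\alpha_v-\alpha_{v+1}$ lies between $0$ and the multiplicity of $v+1$ in $\pi$.
\item For all $v$, we have $s_{\ell_v}+S_\pi(v)-s_v\ge e+v\ell_v$.
\end{itemize}
Consider a nondeterministic procedure that holds at most $p$ labeled vertices. It may take up, with a guessed label, any vertex that it has never held. It may verify a condition whose vertices it currently holds. It may discard $v$ once the conditions linking $v$ to $v-1$, $v+1$ and $\ell_v$ have been verified, and it accepts when all vertices are discarded.

An accepting run yields a valid labeling, and a path decomposition of a witness graph yields an accepting run. The discarded vertices always form intervals that are bounded by held vertices or by the ends of the line. So the procedure has $n^{O(p)}$ states, and we search the digraph on these states.
\end{proof}

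\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:upper}}\label{sec:proofs}

The two proofs are independent, and notation introduced in one is not used in the other.

\subsection{The lower bound}\leavevmode

\medskip\noindent{\bf Proof Sketch:} We build an instance from rows of terms that belong alternately to $V_0$ and $V_1$, each row on a much larger scale than the last. A change to the base partition is recorded by a piecewise linear function on each row. Feasibility says, roughly, that at certain points this function cannot increase from one row to the next.

A stability argument shows that few terms change sides. The scales are denominators of a continued fraction, and a congruence then shows that only designated \emph{flexible} terms change sides and that the function vanishes at both ends of every row. These end conditions amount to one equation from Lemma~\ref{lem:pack} for each row.

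\medskip\noindent{\bf Proof of Theorem \ref{thm:lower}.}
Take the equations given by Lemma~\ref{lem:pack}. Put
\begin{gather*}
W=2(E+1)(m+1),\qquad \kappa=10^5W^2,\qquad \rho=10(R+2)\kappa,\\
\Gamma=2^E(\rho+1)^{R+2},\qquad Z_0=12m2^E\Gamma,\qquad Z=2Z_0RW+1.
\end{gather*}
Let $q_{-1}=2$, $q_0=2Z^4$, and $q_{i+1}=a_iq_i+q_{i-1}$ for $0\le i\le R+1$, where $a_{R-1}=2^E\rho$ and $a_i=\rho$ otherwise. Then $\gcd(q_i,q_{i+1})=2$, $q_{i+1}\ge\rho q_i$, and $q_{R+2}\le\Gamma q_0$. Let $T_{-2}=1$, $T_{-1}=2$, and $T_i=T_{i-2}+600Wq_i$ for $0\le i\le R+1$, so that $T_i\le700Wq_i$. \emph{Row $i$} is the interval $[T_{i-2},T_i]$, and its \emph{knots} are the points $T_{i-2}+600jq_i$ with $0\le j\le W$.

Call $1,\ldots,W$ \emph{columns}, and say that column $2(E+1)j$ \emph{carries} $x_j$ for $1\le j\le m$. For each row $i$ choose powers of two $\nu_{i,0},\ldots,\nu_{i,W}$ in $[1,2^E]$, with consecutive ratios in $\{\frac12,1,2\}$, as follows. For $i\in\{0,1,R,R+1\}$ they all equal $1$. For the other rows we require $\nu_{i,W-2}=\nu_{i,W-1}=1$, and $\nu_{i,c-1}=\nu_{i,c}=w_{ij}$ when $c$ carries $x_j$. Put $\mu_{i,c}=\nu_{i,c-1}+\nu_{i,c}$ and
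\[P_{i,0}=T_{i-2},\qquad P_{i,c}=T_{i-2}+600\Big(c-1+\frac{\nu_{i,c}}{\mu_{i,c}}\Big)q_i\quad(1\le c\le W),\qquad P_{i,W+1}=T_i.\]
If a function $\Phi$ is linear between consecutive knots of row $i$, with values $k_0,\ldots,k_W$ at the knots, then $\mu_{i,c}\Phi(P_{i,c})=\nu_{i,c-1}k_{c-1}+\nu_{i,c}k_c$. Hence, for $b\le W$,
\begin{equation}\label{eq:tele}
\sum_{c=1}^{b}(-1)^c\mu_{i,c}\Phi(P_{i,c})=(-1)^{b}\nu_{i,b}k_{b}-\nu_{i,0}k_0.
\end{equation}
\emph{Block $c$} of row $i$ is $[P_{i,c-1},P_{i,c}]$, for $1\le c\le W+1$. Its length $L_{i,c}$ lies in $[200q_i,800q_i]$.

We now list the terms of the instance. Subscripts of $V$ are read modulo $2$, and terms placed in row $i$ belong to $V_i$.
\begin{itemize}
\item Besides the four zeros in $V_0$, there are $T_0$ \emph{tiny} terms equal to $2$ in $V_1\cap A_0$. None of these is counted as part of a row.
\item At each interior knot of rows $1,\ldots,R$ there are $2Z_0$ \emph{flexible} terms, half of them in $B_0$.
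\item For $0\le i\le R$, the middle fifth of block $c$ of row $i$ holds $L_{i+1,c}$ \emph{rigid} terms of $A_0$, each congruent to $T_{i-2}-q_{i-1}$ modulo $q_i$.
\item For $1\le i\le R+1$, the middle fifth of block $c$ of row $i$ holds $L_{i-1,c}$ \emph{rigid} terms of $B_0$, each congruent to $T_{i-2}+q_{i-1}$ modulo $q_i$.
\end{itemize}
The values of the rigid terms are fixed in Claim~\ref{cl:tune}. The required parities hold because every $q_i$ is even.

A term is \emph{moved} by a partition $(A,B)$ if its side differs from its side in the base partition. There are fewer than $Z$ flexible terms. So if only flexible terms are moved, then for $0\le i\le R$ the following holds.

\medskip\noindent(C)\ \ For $y$ in block $c$ of row $i$, the number of terms of $A\cap V_i$ that are at most $y$ is within $Z$ of $P_{i+1,c-1}$ plus the number of rigid $A_0$-terms of this block that are at most $y$. For $x$ in block $c$ of row $i+1$, the number of terms of $B\cap V_{i+1}$ that are at most $x$ is within $Z$ of $P_{i,c-1}$ plus the number of rigid $B_0$-terms of this block that are at most $x$.
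\medskip

For any partition, define
\[G_i(x,y)=xy-F_{A\cap V_i}(y)-F_{B\cap V_{i+1}}(x),\qquad \Phi_i=F_{B\cap V_i}-F_{B_0\cap V_i}.\]
For $0\le i\le R$, call $(P_{i+1,c},P_{i,c})$ a \emph{contact}. Let $G_{i,c}$ be the value of $G_i$ there, and let $G^0_{i,c}$ be this value for the base partition. Then
\begin{equation}\label{eq:G}
G_{i,c}=G^0_{i,c}+\Phi_i(P_{i,c})-\Phi_{i+1}(P_{i+1,c}).
\end{equation}
Contact $(i,W+1)$ coincides with contact $(i+2,0)$, so the contacts form two chains, one for each parity of $i$. The chains begin at $(2,1)$ and $(T_0,2)$, where $G^0_{0,0}=-1$ and $G^0_{1,0}=T_0$.

Let $u=300q_R$. Set $o_{i,W-1}=ut_i$ for $1\le i\le R$, set $o_{0,c}=-u$ when $c$ carries a variable, and set all other $o_{i,c}$ to $0$. For $0\le i\le R$, define targets
\[\gamma_{i,c}=o_{i+1,c}-o_{i,c}+1200q_{R-1}\quad(1\le c\le W),\qquad \gamma_{i,W+1}=5Z^2.\]
Each satisfies $|\gamma_{i,c}|<q_0q_1$.

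\begin{claim}\label{cl:tune}
The rigid terms can be chosen efficiently so that $G^0_{i,c}\in\{\gamma_{i,c},\gamma_{i,c}+1\}$ for all $c\ge1$.
\end{claim}

\begin{proof}
Work along each chain. By (C), up to an error of $Z(L_{i,c}+L_{i+1,c})$, the difference $G^0_{i,c}-G^0_{i,c-1}$ equals
\[\sum(a-P_{i,c-1})+\sum(b-P_{i+1,c-1})-L_{i,c}L_{i+1,c}.\]
Here $a$ runs over the rigid $A_0$-terms of block $c$ in row $i$, and $b$ over the rigid $B_0$-terms of block $c$ in row $i+1$. Changing one of these terms changes $G^0_{i,c}$ by exactly the same amount, and affects neither the earlier contacts nor the other chain.

The displayed expression vanishes when all terms are at the midpoints of their blocks. Begin with each $a$ within $q_i$ of its midpoint and each $b$ within $q_{i+1}$ of its midpoint. An even correction of absolute value at most $1603q_iq_{i+1}$ is then needed. Raise fewer than $q_i$ of the $b$'s by $q_{i+1}$ each, so that the remaining correction is a multiple of $q_i$. There are at least $200q_{i+1}$ terms $a$, and each can shift by up to $19q_i$ in either direction within its middle fifth. This suffices.
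\end{proof}

The instance is now defined, and $\log|V|$ and $\log\max V$ are $O(E+R\log m)$. By Lemma~\ref{lem:pad}, it remains to show that an admissible partition exists if and only if the equations have a $0/1$ solution. Write $\eta_{i,c}=\Phi_i(P_{i,c})-o_{i,c}$. By \eqref{eq:G} and Claim~\ref{cl:tune},
\begin{equation}\label{eq:wire}
G_{i,c}-(\eta_{i,c}-\eta_{i+1,c}+1200q_{R-1})\in\{0,1\}\qquad(0\le i\le R,\ 1\le c\le W).
\end{equation}

\begin{claim}\label{cl:suff}
If only flexible terms are moved and $G_{i,c}\ge5Z^2$ for all $c\ge1$, then the partition is feasible.
\end{claim}

\begin{proof}
Fix a parity $p$. We verify the condition of Lemma~\ref{lem:compat}(ii) for $X=A\cap V_p$ and $Y=B\cap V_{p+1}$. If $p=0$ and $x\le2+5Z$, then $G_0(x,0)=0$. If $p=1$ and $x\le T_0$, then $G_1(x,2)=x$. Also, $|X|$ exceeds the first coordinate of the last contact in the chain by at most $Z$, and no term of $Y$ lies beyond that contact.

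For any other $x\le|X|$, let $(x_0,y_0)$ be a contact of the chain minimizing $\xi=|x-x_0|$. If $\xi\le5Z$, then this contact is not $(2,1)$, and (C) gives $G_p(x,y_0)\ge G_p(x_0,y_0)-Z\xi\ge0$.

Otherwise $x$ lies in a block of length $L'\ge2\xi$ with endpoint $x_0$. Let $L$ be the length of the corresponding block with endpoint $y_0$, and let $y$ be its point at distance $2L/5$ from $y_0$. By (C), and since the rigid terms lie in middle fifths,
\[G_p(x,y)\ge G_p(x_0,y_0)+\tfrac25L\xi-\tfrac25LZ-Z\xi-L\big(\xi-\tfrac25L'\big)^+.\]
Now $(\xi-\frac25L')^+\le\xi/5$, $\xi\ge5Z$ and $L\ge50Z$. Thus $G_p(x,y)\ge G_p(x_0,y_0)+ZL/2>0$.
\end{proof}

\begin{claim}\label{cl:yes}
If the equations have a $0/1$ solution, then an admissible partition exists.
\end{claim}

\begin{proof}
Let $x(c)=x_j$ if $c$ carries $x_j$, and $x(c)=0$ otherwise. For $1\le i\le R$, take the function on row $i$ that is linear between knots, has $k_0=0$, and has value $ux(c)+o_{i,c}$ at $P_{i,c}$ for $1\le c\le W$. By \eqref{eq:tele} and the $i$th equation, $k_1=k_{W-1}=k_W=0$, and $|k_c|\le4m2^Eu$ for all $c$.

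Round each $k_c$ to a nearest multiple of $600q_i$. In row $R$ no rounding is needed, since $k_c$ is already a multiple of $2u$. The resulting function has integer slopes, and its slope changes by at most $Z_0$ at each knot. At each interior knot, add this change to the number of flexible terms in $B$. Then $\Phi_i$ agrees with our function on row $i$. It vanishes near the ends of each row, so $\sg(B)=\sg(B_0)$.

We have $|\eta_{i,c}-ux(c)|\le300q_{R-1}$ for $1\le i\le R$, and $\eta_{0,c}\ge ux(c)\ge\eta_{R+1,c}$. Hence \eqref{eq:wire} gives $G_{i,c}\ge600q_{R-1}\ge5Z^2$ for $1\le c\le W$. Also $G_{i,W+1}=G^0_{i,W+1}\ge5Z^2$, so Claim~\ref{cl:suff} applies.
\end{proof}

For the converse we begin with the stability step.

\begin{claim}\label{cl:stab}
Let $(A,B)$ be a feasible partition in which $A$ contains three of the zeros. Then no tiny term is moved. For each $i$, the side $B$ contains at most $\kappa q_{i-1}/2$ terms of row $i$, and at most $\kappa q_{i-1}$ terms of row $i$ are moved.
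\end{claim}

\begin{proof}
Three zeros are not compatible with a term equal to $2$, so all tiny terms are in $A$. We bound the size of the set $J$ of terms of row $i$ in $B$ by induction on $i$.

The set $A_0\cap V_{i-1}$ has at least $T_i$ terms of value at most $T_{i-1}$. By induction, at most $\kappa q_{i-2}\le40q_i$ of them are moved when $i\ge1$, and none when $i=0$. Let $I$ consist of $T_i-40q_i$ of those that remain in $A$. Every term of row $i$ is at most $T_i-80q_i$, so compatibility gives
\[|I|T_{i-1}+|J|(T_i-80q_i)\ge|J|(T_i-40q_i).\]
Hence $|J|\le T_iT_{i-1}/(40q_i)\le\kappa q_{i-1}/2$. Finally, $B_0$ has no terms in row $0$, and it has at most $600Wq_{i-1}+Z\le\kappa q_{i-1}/2$ terms in row $i$ when $i\ge1$.
\end{proof}

Now let $(A,B)$ be admissible. By Claim~\ref{cl:stab}, the side with only one zero has at most $\kappa q_{R-1}+1$ terms of $V_R$. Since $|A\cap V_R|=|A_0\cap V_R|\ge600Wq_{R+1}$, that side is $B$. Thus Claim~\ref{cl:stab} applies to $(A,B)$, and we may regard the zeros as unmoved.

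\begin{claim}\label{cl:exact}
No rigid term is moved, and $\Phi_i(T_i)=0$ for all $i$.
\end{claim}

\begin{proof}
Let $f_i=\Phi_i(T_i)$, so that $f_{-2}=f_{-1}=0$. Let $D_i$ be the number of moved rigid terms in row $i$. A term $v$ of row $i$ contributes $T_i-v$ to $f_i-f_{i-2}$ if it enters $B$, and $v-T_i$ if it leaves. For a rigid term, either contribution is $q_{i-1}$ more than a multiple of $q_i$. A moved flexible term of row $i$ contributes a multiple of $q_i$, and a moved term of an earlier row of the same parity contributes $\pm600Wq_i$. By Claim~\ref{cl:stab},
\begin{equation}\label{eq:s}
f_i-f_{i-2}=s_iq_i+D_iq_{i-1},\qquad s_i\in\mathbb Z,\quad|s_i|\le1200W\kappa q_{i-1},\quad D_i\le\kappa q_{i-1}.
\end{equation}
The equality $\sg(B)=\sg(B_0)$ gives $f_R=f_{R+1}$. With $e_i=(-1)^iq_i/2$, this becomes
\[\sum_{i=0}^{R+1}(s_ie_i-D_ie_{i-1})=0.\]

Let $r_{R+2}=0$, $r_{R+1}=1$ and $r_{i-1}=a_ir_i+r_{i+1}$, and put $N=q_{R+2}$. By downward induction, $q_{i+1}r_i+q_ir_{i+1}=N$, so $r_i\le N/q_{i+1}$. The $e_i$ satisfy the same recurrence as the $r_i$, so $e_i\equiv r_ie_{R+1}\pmod{N/2}$. As $e_{R+1}$ is prime to $N/2$, the number $\sum(s_ir_i-D_ir_{i-1})$ is a multiple of $N/2$. By \eqref{eq:s}, its absolute value is at most
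\[(R+2)\big(1200W\kappa/\rho^2+\kappa/\rho\big)N<N/2,\]
so it is zero. Solve \eqref{eq:s} for $s_i$ and substitute. After dividing by $N$ we obtain
\begin{equation}\label{eq:key}
\sum_{i=0}^{R+1}\omega_if_i=\Delta,\qquad\text{where}\quad\Delta=\sum_{i=0}^{R+1}\frac{D_i}{q_i},\quad\omega_i=\frac1N\Big(\frac{r_i}{q_i}-\frac{r_{i+2}}{q_{i+2}}\Big).
\end{equation}
Here $r_{i+2}/q_{i+2}$ is read as $0$ for $i\ge R$. Note that $0<\omega_i\le1/(q_iq_{i+1})$.

Next we bound the $f_i$ from above. Put $D_i'=D_i+D_{i-2}+\cdots$, so that $Z+D_i'\le q_i$. Apply Lemma~\ref{lem:compat}(i) at contact $(i,W+1)$. By (C), corrected for the moved rigid terms,
\[G_{i,W+1}\ge-(Z+D_i')(Z+D_{i+1}')\ge-Z^2-q_i(D_i'+D_{i+1}').\]
Together with \eqref{eq:G} and Claim~\ref{cl:tune}, this gives
\begin{equation}\label{eq:chain}
f_{i+1}\le f_i+7Z^2+q_i\sum_{j\le i+1}D_j\qquad(0\le i\le R).
\end{equation}
Also $f_0\le D_0T_0$, and $\sum_{j\ge i}\omega_j\le2/(q_iq_{i+1})$. It follows that
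\[\sum_i\omega_if_i\le\frac{1400W}{\rho}\Delta+\frac{2(R+1)}{\rho^2}\Delta+\frac{28Z^2}{q_1q_2}\le\frac{\Delta}{4}+\frac1{2q_{R+1}},\]
where we used $q_{R+1}\le\Gamma q_0$ and $q_0\ge56Z^2\Gamma$. If $\Delta>0$, then $\Delta\ge1/q_{R+1}$, and this contradicts \eqref{eq:key}. So all $D_i$ vanish, and $f_0=0$.

Finally, suppose that $j$ is the first index with $f_j\ne0$. By \eqref{eq:s}, $f_j$ is a multiple of $q_j$, and by \eqref{eq:chain} it is at most $7Z^2<q_j$. Thus $f_j\le-q_j$. Then \eqref{eq:chain} gives $f_i\le-q_j+7Z^2(R+1)<0$ for all $i\ge j$, which again contradicts \eqref{eq:key}.
\end{proof}

By Claim~\ref{cl:exact}, on row $i$ the function $\Phi_i$ is linear between knots, has integer slopes, and vanishes at both ends. Rows $0$ and $R+1$ have no flexible terms, so it vanishes on them identically. Hence $\eta_{R+1,c}=0$, while $\eta_{0,c}$ is $u$ if $c$ carries a variable and $0$ otherwise. From \eqref{eq:tele} we get
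\begin{equation}\label{eq:row}
\sum_{c=1}^W(-1)^c\mu_{i,c}\eta_{i,c}=2ut_i\qquad(1\le i\le R).
\end{equation}
Lemma~\ref{lem:compat}(i) and (C) give $G_{i,c}\ge-Z^2$. So \eqref{eq:wire} implies that
\[\eta_{j,c}\le\eta_{i,c}+\beta\quad\text{whenever }i\le j,\qquad\text{where }\beta=1800(R+1)q_{R-1}.\]
By the choice of $a_{R-1}$, we have $u>3W^22^E\beta$.

Each $\eta_{R,c}$ is a multiple of $u$, since $P_{R,c}$ is midway between two knots. Therefore $\eta_{R,c}=ux(c)$, where $x(c)\in\{0,1\}$, and $x(c)=0$ unless $c$ carries a variable. This defines a $0/1$ vector $x$, and \eqref{eq:row} for $i=R$ gives $\sum x_j=m/2$.

If $c$ carries no variable, then $|\eta_{i,c}|\le\beta$ for all $i$. So by \eqref{eq:row} for $i=1$, the sum of $\eta_{1,c}$ over the other columns is at most $um/2+W\beta$. Each of these summands is at least $ux(c)-\beta$, so each is at most $ux(c)+2W\beta$. Consequently $|\eta_{i,c}-ux(c)|\le3W\beta$ for $1\le i\le R$. Now \eqref{eq:row} yields
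\[2u\Big|\sum_jw_{ij}x_j-t_i\Big|\le W\cdot2^{E+1}\cdot3W\beta<2u,\]
so $x$ solves every equation. This proves the first statement of the theorem.

The sequence constructed has $\log n=O(\sqrt{M\log M})$, and hence $(\log n)^2/\log\log n=O(M)$. The second statement now follows from Theorem~\ref{IPZ}.\hfill$\Box$

\subsection{The algorithm}\leavevmode

\medskip\noindent{\bf Proof Sketch:} We choose a split and a witness $\ell$ extremally. If many points keep distinct images through many iterations of $\ell$, then we find terms of $A$ and $B$ interleaved in two places. Lemma~\ref{lem:lambert} then provides an exchange that improves the split. If this never happens, the witness graph has small separators, and Lemma~\ref{lem:dp} applies.

\medskip\noindent{\bf Proof of Theorem \ref{thm:upper}.}
We may assume that $n$ is large. Put
\[\lambda=\log n,\qquad\rho=2^{\lambda^{2/3}},\qquad h=\lceil4\lambda^{1/3}\rceil+3,\qquad D=2\lceil20\lambda^{2/3}\rceil,\qquad w=5^D.\]
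By Lemma~\ref{lem:dp}, it suffices to find, for each potentially bipartite $\pi$, a witness graph of pathwidth $O(wh)$.

If $l>l'$, then $g(k,l)-g(k,l')$ is strictly decreasing in $k$. So given a witness with image $\Lambda$, we obtain a nonincreasing witness by sending each $k$ to an element of $\Lambda$ that maximizes $g(k,\cdot)$. Among all splits with nonincreasing witnesses, choose $(A,B)$ and $\ell$ to minimize the size of the image $\Lambda$, and subject to this to maximize $\sum_kg(k,\ell(k))$.

\begin{claim}\label{cl:count}
Let $k_1<\cdots<k_6$ have distinct images under $\ell$. Then more than $k_4-k_3$ terms of $A$ lie strictly between $\ell(k_6)$ and $\ell(k_1)$, and more than $\ell(k_3)-\ell(k_4)$ terms of $B$ lie strictly between $k_1$ and $k_6$.
\end{claim}

\begin{proof}
Write $\Lambda=\{l_1>l_2>\cdots\}$. By minimality, for each $a$ there is a $z_a$ with $g(z_a,l_b)<0$ for all $b\ne a$. Then $\ell(z_a)=l_a$ and $z_1<z_2<\cdots$.

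Let $\alpha(v)$ and $\beta(v)$ be the numbers of terms of $A$ and of $B$ that are at least $v$. These are the increments of $S_A$ and $S_B$, and they are nonincreasing. Comparing $g(z_a,l_a)\ge0$ with the negative numbers $g(z_a,l_{a\pm1})$ and $g(z_{a\pm1},l_a)$ gives
\[\alpha(l_{a-1})<z_a<\alpha(l_{a+1}+1),\qquad\beta(z_{a+1})<l_a<\beta(z_{a-1}+1).\]
Let $\ell(k_3)=l_a$ and $\ell(k_4)=l_b$. Then $\ell(k_1)\ge l_{a-2}$ and $\ell(k_6)\le l_{b+2}$, while $k_1<z_{a-1}<k_3$ and $k_4<z_{b+1}<k_6$. The claim follows from
\[\alpha(l_{b+2}+1)-\alpha(l_{a-2})>z_{b+1}-z_{a-1},\qquad\beta(z_{a-1}+1)-\beta(z_{b+1})>l_a-l_b.\qedhere\]
\end{proof}

The \emph{hull} of a set of integers is the smallest interval containing it.

\begin{claim}\label{cl:exchange}
Let $I$ be an interval such that the hulls $Y_i$ of $\ell^i(I)$, for $0\le i\le h$, are pairwise disjoint. Then $|\ell^h(I)|\le w$.
\end{claim}

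\begin{proof}
Suppose that $x_0<\cdots<x_w$ in $I$ have distinct images under $\ell^h$. Divide the index range $[0,w]$ into five equal parts, and repeat, to form a tree of depth $D$. The \emph{span} of a node $[a,b]$ in $Y_i$ is the interval with ends $\ell^i(x_a)$ and $\ell^i(x_b)$. Its length $L_i$ satisfies $1\le L_i\le n$. Call a node \emph{balanced} if, for every $i$, the span of each child has length at least $L_i/\rho^{10}$.

Descend from the root at random. At each step, record the sum over $i$ of the logarithm of the factor by which $L_i$ drops. These records are nonnegative and total at most $(h+1)\lambda\le9\lambda^{4/3}$. So at some depth between $D/2$ and $D-2$, the expected record is at most $0.9\lambda^{2/3}$. At an unbalanced node it exceeds $2\lambda^{2/3}$. Hence at least $5^{D/2}/2\ge\rho^{46}/2$ nodes of this depth are balanced.

Each node has an index $i\in[1,h-2]$ with
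\begin{equation}\label{eq:good}
L_{i+1}\le\rho L_{i-1}\quad\text{and}\quad L_i\le\rho L_{i+2}.
\end{equation}
To see this, call $i$ \emph{rising} if $L_{i+1}>\rho L_{i-1}$ and \emph{falling} if $L_{i+1}<L_{i-1}/\rho$. If \eqref{eq:good} always fails, then each index that is not rising is followed by a falling one. The indices $1,\ldots,h-1$ then consist of a rising run, at most one further index, and a falling run. Each run has fewer than $2\lambda^{1/3}$ indices, contrary to the choice of $h$.

By the pigeonhole principle, there are $2\lceil2\rho^{11}\rceil$ balanced nodes of the chosen depth that satisfy \eqref{eq:good} for the same $i$, and that have $P\le L_i<2P$ and $Q\le L_{i+1}<2Q$ for the same powers of two $P$ and $Q$.

Consider one of these nodes. Extend its second and fourth children by two indices at each end. The two extended ranges are disjoint and lie inside the node, since each child has width at least $5$. By Claim~\ref{cl:count}, the span of each extended range in $Y_i$ contains more than $L_{i-1}/\rho^{10}$ terms of $A$ and more than $L_{i+1}/\rho^{10}$ terms of $B$.

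Thus the span of the node in $Y_i$ contains at least $Q/\rho^{11}$ disjoint pairs, each consisting of a term of $A$ and a term of $B$ that differ by a positive amount less than $2P$. We may choose whether the larger term of every pair is in $A$ or in $B$. Likewise, its span in $Y_{i+1}$ contains at least $P/\rho^{11}$ such pairs, with differences less than $2Q$.

Divide the nodes into a first half and a second half. Let $\tau$ be the hull of the spans in $Y_i$ of one half, and let $\tau'$ be the hull of the spans in $Y_{i+1}$ of the other half. Choose the halves so that $\tau'$ lies weakly above $\ell(\tau)$ if $Y_{i+2}$ is above $Y_i$, and weakly below $\ell(\tau)$ otherwise. Rename $\tau$ and $\tau'$ as $[u_1,u_2]$ and $[v_1,v_2]$, where $u_2<v_1$. Since $\ell(\tau')\subseteq Y_{i+2}$, one of the following holds:
\begin{enumerate}[(a)]
\item $\ell(u_1)\le v_1$ and $\ell(v_2)\ge u_2$;
\item $\ell(u_2)\ge v_2$ and $\ell(v_1)\le u_1$.
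\end{enumerate}
Indeed, (a) holds when $Y_{i+1}$ and $Y_{i+2}$ are on the same side of $Y_i$, and (b) holds otherwise.

The interval $\tau$ contains $2Q$ disjoint pairs with differences at most $2P$, and $\tau'$ contains $2P$ disjoint pairs with differences at most $2Q$. In case (a), take pairs whose larger term is in $B$ within $[u_1,u_2]$ and in $A$ within $[v_1,v_2]$. In case (b), do the opposite. By Lemma~\ref{lem:lambert}, we can select pairs in the two intervals with the same total difference $c>0$. Exchange the sides of the two terms in each selected pair.

The result is again a split. If $\delta$ denotes the change in $S_A$, then $g(k,l)$ changes by $\delta(l)-\delta(k)$. In case (a), $\delta$ takes values in $[0,c]$, equals $c$ on $[u_2,v_1]$, and vanishes outside $(u_1,v_2)$. Moreover, $\ell$ maps $[u_1,v_2]$ into $[u_2,v_1]$. In case (b), $\delta$ takes values in $[-c,0]$, equals $-c$ on $[u_2,v_1]$, and vanishes outside $(u_1,v_2)$. Moreover, $\ell$ maps every point outside $(u_2,v_1)$ to a point outside $(u_1,v_2)$.

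In both cases $\delta(\ell(k))\ge\delta(k)$ for all $k$, with strict inequality at $u_1$ or $u_2$. So $\ell$ is still a witness and $\sum_kg(k,\ell(k))$ has increased, a contradiction.
\end{proof}

\begin{claim}
The witness graph of $\ell$ has pathwidth $O(wh)$.
\end{claim}

\begin{proof}
The map $\ell^2$ is nondecreasing, so each of its orbits moves monotonically to a fixed point. The basins of the fixed points are intervals $U_1<\cdots<U_m$, and $\ell$ maps $U_j$ into $U_{m+1-j}$. The sets $U_j\cup U_{m+1-j}$ are joined to one another in a path-like manner, and only by line edges at the ends of basins. At the cost of keeping a bounded number of these ends in every bag, it suffices to treat one such set.

Let $c$ be the fixed point of $\ell^2$ in $U_j$. The \emph{level} of $v$ is the least $d$ with $\ell^d(v)=c$, so chords join consecutive levels. The set $N_d=\{v:\ell^d(v)=c\}$ is an interval containing $c$ or $\ell(c)$. Level $d$ is $N_d\setminus N_{d-2}$ if $\ell(c)\ne c$, and $N_d\setminus N_{d-1}$ if $\ell(c)=c$. Hence each level consists of at most two maximal intervals, which we call \emph{pieces}.

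Within a basin, the level is nondecreasing as we move away from the fixed point. The map $\ell^2$ takes every other point closer to the fixed point, without crossing it, and lowers its level by at most two. So consecutive integers in a basin have levels differing by at most two.

If $I$ is an interval within level $d\ge2$, then the hull of $\ell(I)$ lies within level $d-1$. Otherwise $\ell(I)$ would have points on both sides of $c$ or of $\ell(c)$, and $I$ would contain one of these two points, whose levels are at most $1$. By Claim~\ref{cl:exchange}, $\ell^h$ therefore takes at most $w$ values on each piece of level at least $h$.

Define a set $S$ as follows. It contains the ends of all pieces. For each $t\ge1$, divide the pieces of level $th$ into maximal intervals on which $\ell^h$ is constant, and put into $S$ the ends of these intervals and their images under $\ell,\ldots,\ell^h$. Any $2h+1$ consecutive levels contain $O(wh)$ vertices of $S$.

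No path avoiding $S$ joins level $th$ to level $(t-1)h$. Suppose otherwise, and take a shortest such path. Its line edges stay within pieces, so it stays between these two levels. Its first vertex lies strictly between the ends $x$ and $x'$ of one of the intervals above. Since $\ell$ is monotone and the path avoids $S$, each of its vertices of level $th-i$ lies strictly between $\ell^i(x)$ and $\ell^i(x')$. This is impossible for $i=h$.

Hence, after $S$ is deleted, each component lies strictly between levels $(t-1)h$ and $(t+1)h$ for some $t$. Such a component has pathwidth $O(h)$, by a standard argument for graphs drawn on few lines (compare \cite{FLW}). Namely, traverse the forest of chords on these levels depth first, ordering roots and children so that each level is visited monotonically. At any moment, a visited vertex with an unvisited neighbor is either on the current branch or is the last one visited in its level.

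Now concatenate the path decompositions of the components in order of $t$, using at least one bag for each $t$. To the bags for $t$, add the vertices of $S$ in levels $(t-1)h$ through $(t+1)h$. This gives a path decomposition of width $O(wh)$.
\end{proof}

The running time is $n^{O(wh)}=\exp\big(2^{O((\log n)^{2/3})}\big)$, which completes the proof of Theorem~\ref{thm:upper}.\hfill$\Box$

\section{Prescribed part sizes}\label{sec:sizes}

Between Theorem~\ref{GR} and Problem~\ref{prob:rao} lies the variant in which we are told how many terms go to each side, but not which ones. The extra information does not change our conclusions.

\begin{thm}
The bounds of Theorems~\ref{thm:lower} and~\ref{thm:upper} also hold for deciding whether $\pi$ has a bipartite realization with sides of given sizes. The lower bound holds even when the two sizes are equal.
\end{thm}

\begin{proof}
The lower bound follows from the last statement of Lemma~\ref{lem:pad}. For the upper bound, the exchange in Claim~\ref{cl:exchange} preserves $|A|$, so the extremal choice can be made among splits with the given sizes. In Lemma~\ref{lem:dp}, we then prescribe the label $\alpha_0=|A|$.
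\end{proof}

A gap remains between the running times in our two theorems. In particular, we do not know whether potentially bipartite sequences can be recognized in time $n^{(\log n)^{O(1)}}$.

\end{document}
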